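\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist{nosep}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\C}{\mathcal{C}}

\title{A critical exponent for the multiplicity of bound-states of the nonlinear Schr\"odinger equation on noncompact metric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask whether the focusing nonlinear Schr\"odinger equation, at a fixed frequency, has real bound-states of arbitrarily large action on a noncompact metric graph with finitely many edges. On a tree with at most one pendant it never does, and on a graph with a loop it always does. On every other graph, we show that the answer changes with the power $p$. For almost every choice of edge lengths, the set of all bound-states is bounded if $p$ is close to $2$, while there are infinitely many sign-changing bound-states if $p\ge p_*=2\rho/(\rho-1)$. Here $\rho$ is the fractional arboricity of the compact core with its terminal vertices identified. The exponent $p_*$ is sharp when every nonterminal vertex carries a half-line. In particular, almost every single-knot graph with $P$ pendants and no loops has finitely many bound-states if and only if $(P-1)p<2P$.

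A phase-plane analysis turns the Kirchhoff conditions into a system of Diophantine inequalities, for which we prove a Khintchine-type theorem. The bounds on general graphs use semialgebraic geometry.
\end{abstract}

\section{Introduction}

\subsection{Motivation and setting of the problem}

Given a metric graph $\G$ and $p>2$, a \emph{bound-state} is a nontrivial real solution of
\begin{equation}\label{nls}
-u''+u=|u|^{p-2}u,\qquad u\in H^1(\G),
\end{equation}
whose outgoing derivatives sum to zero at each vertex (the Neumann--Kirchhoff conditions). Any other positive frequency reduces to \eqref{nls} by scaling the lengths. The action of a bound-state is
\[
S(u)=\frac12\|u\|_{H^1(\G)}^2-\frac1p\|u\|_{L^p(\G)}^p=\Big(\frac12-\frac1p\Big)\|u\|_{H^1(\G)}^2 .
\]

The subcritical equation has a sequence of solutions with diverging action on every bounded domain \cite{AR}, and on $\R^N$ for $N\ge3$ \cite{BL}. The argument of \cite{AR} also applies to compact graphs. On the real line, in contrast, the only bound-states are the translates of $\pm\varphi$, where $\varphi$ is the soliton. A graph with half-lines has features of both situations, and minimax methods lose compactness on it. This paper addresses the following question.
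\begin{center}
\emph{Which noncompact graphs carry bound-states of arbitrarily large action?}
\end{center}

Most of the literature concerns solutions of low action. We refer to \cite{KNP} for a survey, to \cite{DDGS,DDGST} for ground-states and nodal ground-states, and to \cite{CDPS,DDGS} for finitely many positive solutions at large frequency or on long edges. Infinitely many solutions are obtained in \cite{CGJT} in a different setting: the mass is prescribed, the frequency varies, and the nonlinearity acts only on the bounded edges. A priori bounds are proved in \cite{CDGJT} for solutions of bounded Morse index.

Agostinho, Correia and Tavares \cite{ACT} studied \emph{single-knot graphs}, whose half-lines, pendants and loops all meet at one vertex. They classified the positive monotone bound-states for which all bounded edges carry the same orbit of the phase-plane, and pointed to the analysis of several different orbits as a hard problem. They also observed that two pendants of equal length produce infinitely many bound-states. A loop does the same \cite{CFN}. These solutions vanish outside the edges in question and rely on an exact matching of lengths. The work closest to ours in spirit is that of Noja, Rolando and Secchi \cite{NRS}. For the cubic equation on the double-bridge graph, they considered solutions given by a single cnoidal wave on the ring, and found that the frequencies at which these occur depend on the arithmetic of the two lengths.

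We consider all bound-states, on all graphs, with no restriction on sign, symmetry or Morse index. As far as we know, neither the generic multiplicity nor the generic a priori bounds proved below were known, even for single-knot graphs.

\subsection{Description of the main results}

Throughout, $\G$ is connected and has finitely many edges, among them at least one half-line and one bounded edge. Vertices of degree two are erased. A vertex of degree one is \emph{terminal}, and its edge is a \emph{pendant}. A \emph{loop} is an edge whose endpoints coincide. We write $\K$ for the set of bounded edges and $\V$ for the set of nonterminal vertices. The combinatorial graph is fixed and the lengths $\ell=(\ell_e)_{e\in\K}$ vary. Our object of study is
\[
\U_p=\big\{\ell\in(0,\infty)^\K:\ \text{the action is unbounded on the set of bound-states}\big\}.
\]
Thus, for $\ell\notin\U_p$, the set of all bound-states is bounded in $H^1(\G)$.

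\begin{definition}
Let $\widehat\K$ be the multigraph obtained from the bounded edges by identifying all terminal vertices to one vertex $*$. For $F\subset\K$, let $r(F)$ be the largest number of edges of a forest of $\widehat\K$ contained in $F$. Set
\[
\rho=\max_{\emptyset\ne F\subset\K}\frac{|F|}{r(F)}\in[1,\infty],\qquad p_*=\frac{2\rho}{\rho-1}\in[2,\infty].
\]
We call $\G$ a \emph{multi-knot graph} if every nonterminal vertex carries a half-line.
\end{definition}

The number $\rho$ is the fractional arboricity of $\widehat\K$, see \cite{NW}. It equals $1$ exactly when $\G$ is a tree with at most one pendant, and it is infinite exactly when $\G$ has a loop. Our first result applies to every graph. Its main content is in items 3(b) and 3(c).

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item If $\G$ is a tree with at most one pendant, then $\U_p=\emptyset$ for every $p>2$.
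\item If $\G$ has a loop, then $\U_p=(0,\infty)^\K$ for every $p>2$.
\item In all other cases, $2<p_*<\infty$ and:
\begin{enumerate}
\item for every $p>2$, $\U_p$ contains a dense $G_\delta$ set;
\item for every $p\ge p_*$, $\U_p$ has full Lebesgue measure;
\item there exists $p_0=p_0(\G)>2$ such that $\U_p$ has measure zero for every $2<p<p_0$.
\end{enumerate}
\end{enumerate}
\end{theorem}

The bound-states of large action that we construct change sign a diverging number of times. For multi-knot graphs, we locate the transition exactly, endpoint included.

\begin{theorem}\label{thm:sharp}
If $\G$ is a multi-knot graph, then $\U_p$ has measure zero for $2<p<p_*$ and full measure for $p\ge p_*$.
\end{theorem}

A bounded set of bound-states need not be finite. For instance, if pairs of half-lines are attached to two points of a line, the soliton can still be translated along that line. On single-knot graphs we do obtain finiteness.

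\begin{corollary}\label{cor:single}
Let $\G$ be a single-knot graph with $P$ pendants and $L$ loops. If $L=0$ and $(P-1)p<2P$, then, for almost every $\ell$, there are only finitely many bound-states. Otherwise, for almost every $\ell$, there are infinitely many.
\end{corollary}

The construction also gives results for specified lengths.

\begin{theorem}\label{thm:explicit}
\leavevmode
\begin{enumerate}
\item If $\G$ contains a cycle with $k$ edges and $p>2k$, then $\U_p=(0,\infty)^\K$.
\item Suppose that three pendants of lengths $\ell_1,\ell_2,\ell_3$ meet at a vertex, and that $\ell_1^2/\ell_3^2$ and $\ell_2^2/\ell_3^2$ are not both rational. Then $\ell\in\U_4$.
\end{enumerate}
\end{theorem}

Let us explain informally where $p_*$ comes from. Set
\[
\alpha=\frac p{p-2},\qquad\text{so that}\qquad p\ge p_*\iff\alpha\le\rho .
\]
At the origin of a half-line, a bound-state is bounded by $\varphi(0)$. If it oscillates about $N$ times on an edge, its derivative at such a vertex has size $N^\alpha$, and it is quantized up to a bounded error. The Kirchhoff condition asks these quantized derivatives to cancel, which happens with probability about $N^{-\alpha}$. A set $F$ of edges offers $N^{|F|}$ choices and imposes $r(F)$ conditions. One therefore expects $N^{|F|-\alpha r(F)}$ solutions at scale $N$.

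\begin{remark}\label{rmk:limits}
When some nonterminal vertex carries no half-line, we do not determine the measure of $\U_p$ for $p_0\le p<p_*$. Exceptional lengths may exist for all $p$, see Remark \ref{rmk:exc}. Finally, the a priori bounds concern real solutions. If three pendants meet at a vertex, one can multiply three oscillating solutions vanishing there by suitable complex phases, and obtain complex solutions for all lengths.
\end{remark}

\subsection{Applications}

\paragraph{Example 1 (fork and broom graphs).} A single-knot graph with $P\ge2$ pendants and no loops has $\rho=P$ and $p_*=2P/(P-1)$, whatever the number of half-lines. In the cubic case, almost every fork has infinitely many bound-states. Almost every broom ($P=1$) has finitely many.

\paragraph{Example 2 (rings).} A ring with half-lines attached at $k\ge2$ points has $\rho=k/(k-1)$ and $p_*=2k$. If $p<2k$, the bound-states form a bounded set for almost all lengths. They form an unbounded set for almost all lengths if $p=2k$, and for all lengths if $p>2k$. The cubic double-bridge problem of \cite{NRS} is exactly critical.

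\paragraph{Example 3 (graphs with few half-lines).} Let $\G$ have $P$ pendants and $H$ half-lines. Counting degrees gives $2|\K|\ge3|\V|+P-H$. Moreover, $r(\K)=|\V|$ if $P>0$, and $r(\K)=|\V|-1$ if $P=0$. Hence $p_*\le6$ if $P\ge H$, or if $P=0$ and $H\le3$. This covers every graph with one half-line.

\subsection{Structure of the paper}

In Section \ref{sec:phase}, we construct bound-states from solutions of a Diophantine problem, and prove Theorem \ref{thm:explicit} and items 2 and 3(a) of Theorem \ref{thm:main}. In Section \ref{sec:ae}, we solve that problem for almost all lengths, which gives item 3(b). Section \ref{sec:bounds} contains the a priori bounds, namely items 1 and 3(c), Theorem \ref{thm:sharp} and Corollary \ref{cor:single}.

The constants implied by $\lesssim$, $\asymp$ and $O(\cdot)$ may depend on $p$, on $\G$, on a compact set containing the lengths, and on fixed cutoff functions. We write $\langle x\rangle=(1+|x|^2)^{1/2}$, and $e\prec v$ when the edge $e$ is incident to $v$.

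\section{Construction of oscillating bound-states}\label{sec:phase}

\subsection{Preliminaries: phase-plane analysis}

Define
\[
G(z)=\tfrac2p|z|^p-z^2,\qquad z_0=\varphi(0)=(p/2)^{1/(p-2)},\qquad y(z)=\sqrt{\max\{G(z),0\}}.
\]
Then $-1\le G\le0$ on $[-z_0,z_0]$ and $G'>0$ on $[z_0,\infty)$. If $u$ is a bound-state, $u_e'^2+G(u_e)$ is a constant $C_e$ on each edge $e$. With $\beta_e=\sqrt{\max\{C_e,0\}}$, we have
\begin{equation}\label{energy}
\beta_e^2\le u_e'^2+y(u_e)^2\le\beta_e^2+1\quad\text{on }e.
\end{equation}
On a half-line, $C_e=0$ and $u_e$ is zero or a portion of $\pm\varphi$, so $|u_e|\le z_0$. Consequently, a family of bound-states is bounded in $H^1(\G)$ if all the $\beta_e$ stay bounded.

For $\beta>0$, let $U_\beta$ solve the differential equation in \eqref{nls} with $U_\beta(0)=0$, $U_\beta'(0)=\beta$. It is odd and periodic, and its amplitude $A>z_0$ satisfies $G(A)=\beta^2$. Set
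\[
t(z,\beta)=\int_0^z\frac{ds}{\sqrt{\beta^2-G(s)}}\quad(|z|\le A),\qquad \tau(\beta)=t(A,\beta).
\]
Then $U_\beta(t(z,\beta))=z$ and the period is $4\tau(\beta)$. As $\beta\to\infty$,
\begin{equation}\label{tsmall}
t(z,\beta)=z/\beta+O(\beta^{-3}),\qquad\partial_\beta t(z,\beta)=O(\beta^{-2})\qquad\text{for }|z|\le z_0.
\end{equation}
If $\beta_e>0$, then $u_e$ is a translate of $U_{\beta_e}$. Measuring the distance from each endpoint to the nearest zero of this translate, we find an even integer $n_e\ge0$ and signs such that
\begin{equation}\label{length}
\ell_e=n_e\tau(\beta_e)\pm t(u_e(0),\beta_e)\pm t(u_e(\ell_e),\beta_e).
\end{equation}

\begin{lemma}\label{lem:B}
For large $\beta$, the map $\beta\mapsto\nu=1/\tau(\beta)$ is increasing and unbounded. Its inverse has the form
\[
B(\nu)=\nu^\alpha B_0(\nu^{-2}),\qquad B_0\text{ analytic near }0,\quad c_p:=B_0(0)>0.
\]
In particular, $B'(\nu)\asymp\nu^{\alpha-1}$, $\tau(\beta)\asymp\beta^{-1/\alpha}$ and $\beta\tau'(\beta)/\tau(\beta)\to-1/\alpha$.
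\end{lemma}

\begin{proof}
With $\epsilon=A^{-(p-2)/2}$,
\[
\tau=\epsilon\int_0^1\frac{ds}{\sqrt{\frac2p(1-s^p)-\epsilon^2(1-s^2)}},\qquad\beta=\epsilon^{-\alpha}\sqrt{\tfrac2p-\epsilon^2}.
\]
Since $1-s^2\le1-s^p$, the first formula makes $\tau$ an odd analytic function of $\epsilon$ near $0$, with positive derivative. Invert it and substitute in the second formula.
\end{proof}

We only evaluate $B$ at arguments larger than a fixed $\nu_0$, chosen so that these estimates hold.

\subsection{From approximate circulations to bound-states}

Let $F\subset\K$ be nonempty, and orient its edges. The \emph{divergence} of $\xi\in\R^F$ at a vertex $v$ of $\widehat\K$ is
\[
(\partial\xi)(v)=\sum_{e\text{ leaves }v}\xi_e-\sum_{e\text{ enters }v}\xi_e .
\]
A positive integer is \emph{admissible} for $e$ if it is odd when $e$ is a pendant, and a multiple of $4$ otherwise. For a vector $n=(n_e)_{e\in F}$ of admissible integers, we write $B(n/\ell)=(B(n_e/\ell_e))_{e\in F}$.

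\begin{proposition}\label{prop:construct}
Suppose that, along a sequence of admissible vectors $n$ with $\min_en_e\to\infty$, we have $\partial B(n/\ell)\to0$ at every $v\in\V$. Then $\ell\in\U_p$.
\end{proposition}

\begin{proof}
We prescribe small values $z\in\R^\V$ at the nonterminal vertices, solve the equation on each edge, and then adjust $z$. We put $z_*=0$.

\emph{Step 1. Edges in $F$.} Let $e\in F$ go from $v$ to $w$, and let $\beta^0_e=B(n_e/\ell_e)$, so that $n_e\tau(\beta^0_e)=\ell_e$. We look for $\beta=\beta^0_e+s$ such that
\begin{equation}\label{quant}
n_e\tau(\beta)+t(z_w,\beta)-t(z_v,\beta)-\ell_e=0 .
\end{equation}
By Lemma \ref{lem:B} and \eqref{tsmall}, the left-hand side, multiplied by $\beta_e^0$, converges to $-\ell_es/\alpha+z_w-z_v$. The convergence is in $C^1$ with respect to $s$ on bounded intervals, uniformly in $z$. Hence \eqref{quant} has a solution, continuous in $z$, with
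\[
\beta=\beta_e^0+\frac\alpha{\ell_e}(z_w-z_v)+o(1).
\]
Set $u_e(x)=U_\beta(x+t(z_v,\beta))$ if $v\ne*$, and $u_e(x)=U_\beta(x-n_e\tau(\beta))$ if $v=*$. Since $n_e$ is admissible, $u_e'$ vanishes at a terminal endpoint. At each nonterminal endpoint, $u_e$ has the prescribed value and $u_e'=\beta+o(1)$.

\emph{Step 2. Other edges.} Let $e\notin F$ be a bounded edge or a half-line. Impose the values $z$ at its nonterminal endpoints, and the Neumann condition at a terminal one. By the implicit function theorem, there is a small solution $u_e\in H^2(e)$ depending on $z$ in a $C^1$ way. Its linear part $\psi_e$ solves $-\psi_e''+\psi_e=0$ with the same boundary conditions.

\emph{Step 3. Kirchhoff conditions.} Let $\Phi_n(z)\in\R^\V$ collect the sums of the outgoing derivatives. The map $\Phi_n$ is continuous. By the hypothesis, Step 1, and an integration by parts for $\psi_e$,
\[
\lim_n\Phi_n(z)\cdot z=-q(z)+o(|z|^2),\qquad q(z)=\sum_{e=vw\in F}\frac\alpha{\ell_e}(z_v-z_w)^2+\sum_{e\notin F}\|\psi_e\|_{H^1(e)}^2 ,
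\]
where the limit in $n$ is uniform for small $z$. If $q(z)=0$, then $z$ vanishes at the origin of a half-line and takes equal values at adjacent nonterminal vertices, so $z=0$. Thus $q$ is positive definite, and $\Phi_n(z)\cdot z<0$ on a small fixed sphere for all large $n$. Brouwer's theorem gives a zero of $\Phi_n$, hence a bound-state. On the edges of $F$, its amplitude and its number of sign changes diverge with $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, items 2 and 3(a)]
If $F$ consists of one loop, then $\partial=0$, and item 2 follows. For 3(a), let $F$ be a cycle of $\widehat\K$, oriented cyclically. Consider the set of $\ell$ such that $|\partial B(n/\ell)|<1/j$ for some admissible $n$ with $\min n_e\ge j$ and $\min n_e/\ell_e>\nu_0$. It is open. It is dense, because it contains every $\ell$ with $\ell_e=n_e/\nu$ on $F$, for such $n$ and $\nu>\nu_0$. The intersection of these sets over $j\in\mathbb N$ lies in $\U_p$.
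\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
1. We may assume $k\ge2$. Orient the cycle $F=\{e_1,\dots,e_k\}$ cyclically. By Dirichlet's theorem, there are infinitely many $m_1\in\mathbb N$ and integers $m_i$ with $|m_1\ell_i/\ell_1-m_i|\le m_1^{-1/(k-1)}$ for $2\le i\le k$. For $n_i=4m_i$, Lemma \ref{lem:B} gives $|\partial B(n/\ell)|\lesssim m_1^{\alpha-1-1/(k-1)}$. The exponent is negative because $p>2k$.

2. Here $\alpha=2$ and $B(\nu)=c_p\nu^2+c'+o(1)$. Orient the first two pendants away from the common vertex and the third towards it. The divergence there is
\[
c_pQ(n)+c'+o(1),\qquad Q(n)=n_1^2/\ell_1^2+n_2^2/\ell_2^2-n_3^2/\ell_3^2 .
\]
By \cite[Theorem 1.4]{MM}, a nondegenerate indefinite ternary form that is not proportional to a rational form takes a dense set of values on every translate of $\mathbb Z^3$. So $Q$ takes a dense set of values on vectors of positive odd integers. For each odd $j$, choose such a vector $m$ with $|c_pj^2Q(m)+c'|<1/j$, and apply Proposition \ref{prop:construct} with $n=jm$.
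\end{proof}

\section{Bound-states of large action for almost all lengths}\label{sec:ae}

In this section we prove item 3(b) of Theorem \ref{thm:main}. Averaging over the coefficients of a diagonal inequality is a classical idea, see for instance \cite{Bou,BD}. Here we need it for a system, at the borderline number of variables, and for the function $B$, which is not a pure power.

\subsection{Preliminaries: spanning trees and a density lemma}

We begin with an application of the greedy algorithm.

\begin{lemma}\label{lem:greedy}
Let $\rho<\infty$ and $\emptyset\ne F\subset\K$.
\begin{enumerate}
\item For each $x\in[1,\infty)^F$ there is a forest $T\subset F$ with $\prod_{e\in T}x_e\ge\prod_{e\in F}x_e^{1/\rho}$.
\item Let $F$ be minimal among the nonempty sets with $|F|=\rho\,r(F)$. There is $\sigma>0$ such that, for each $x\in(0,\infty)^F$, some forest $T\subset F$ with $|T|=r(F)$ satisfies
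\[
\prod_{e\in T}x_e\ge\Big(\frac{\max x_e}{\min x_e}\Big)^\sigma\prod_{e\in F}x_e^{1/\rho}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Order $F=\{e_1,\dots,e_k\}$ so that $x_1\ge\dots\ge x_k$. Let $r_0=0$, $r_i=r(\{e_1,\dots,e_i\})$ and $T=\{e_i:r_i>r_{i-1}\}$. Then $T$ is a forest with $r(F)$ edges, and
\[
\prod_{e\in T}x_e\prod_{e\in F}x_e^{-1/\rho}=x_k^{r_k-k/\rho}\prod_{i<k}(x_i/x_{i+1})^{r_i-i/\rho}.
\]
All the exponents are nonnegative. In case 2, $r_k=k/\rho$, and the other exponents have a positive lower bound independent of the ordering.
\end{proof}

For the rest of the section, $1<\alpha\le\rho<\infty$, $F$ is as in Lemma \ref{lem:greedy}-2, $k=|F|$ and $r=r(F)$. By minimality, $F$ is connected and has no bridge in $\widehat\K$. Each of its edges thus lies on a cycle, and a generic combination of cycles is a divergence-free vector with no zero coordinate. We orient $F$ so that this vector $\xi^0$ is positive.

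The divergences at the $r+1$ vertices of $F$ sum to zero. We discard one of them and regard $\partial$ as a map $\R^F\to\R^r$. For each spanning tree $T$ of $F$, the restriction of $\partial$ to $\R^T$ is invertible. It follows that the $\xi_e$, $e\notin T$, are linear coordinates on $\ker\partial$. Likewise, if we write $\theta_e=(\partial^{\mathsf T}\theta)_e$ for $\theta\in\R^r$, then the $\theta_e$, $e\in T$, are linear coordinates on $\R^r$. The next lemma is an elementary inequality of Brascamp--Lieb type.

\begin{lemma}\label{lem:holder}
For nonnegative functions $K_e$ on $\R^2$,
\[
\iint_{\R^r\times\R^r}\prod_{e\in F}K_e(\theta_e,\theta_e')\,d\theta\,d\theta'\lesssim\prod_{e\in F}\|K_e\|_{L^\rho(\R^2)}.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:greedy}-2, no linear functional separates $(1/\rho,\dots,1/\rho)$ from the indicator vectors of the spanning trees. It is therefore a convex combination of them, with weights $\pi_T$. Write $\prod_eK_e=\prod_T(\prod_{e\in T}K_e^\rho)^{\pi_T}$ and apply H\"older's inequality.
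\end{proof}

Let $W(C_0,M)$ be the set of $\ell\in(0,\infty)^F$ such that $|\partial B(n/\ell)|<M$ for infinitely many admissible $n$ with $\max n_e\le C_0\min n_e$. Let $W$ be the union of these sets over $C_0,M\in\mathbb N$. The following argument goes back to Cassels \cite{Cas}; see also \cite{BV}.

\begin{lemma}\label{lem:cassels}
For $0<\epsilon<M$, the set $W(C_0,M)\setminus W(C_0,\epsilon)$ has measure zero.
\end{lemma}

\begin{proof}
This set is the union of the sets $Z_j$ of those $\ell\in W(C_0,M)$ for which $|\partial B(n/\ell)|\ge\epsilon$ for all vectors $n$ as above with $|n|\ge j$. Suppose that $\ell\in Z_j$ is a density point of $Z_j$. Take a large $n$ with $|\partial B(n/\ell)|<M$. The derivative of $B(n_e/\ell_e)$ with respect to $\ell_e$ has size $|n|^\alpha$. By changing the lengths on a spanning tree, we thus find $\ell'$ with $\partial B(n/\ell')=0$ and $|\ell'-\ell|\le C|n|^{-\alpha}$. The ball of centre $\ell'$ and radius $c|n|^{-\alpha}$ misses $Z_j$. Since $c,C>0$ do not depend on $n$, this is a contradiction. Hence $|Z_j|=0$.
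\end{proof}

By Lemma \ref{lem:cassels}, almost every point of $W$ satisfies the hypothesis of Proposition \ref{prop:construct}. Item 3(b) of Theorem \ref{thm:main} is therefore a consequence of the following.

\begin{proposition}\label{prop:khin}
The set $W$ has full measure in $(0,\infty)^F$.
\end{proposition}

\subsection{Proof of Proposition \ref{prop:khin}: the case $\rho\le2$}

\emph{Step 1. A zero--one law.} Since $\alpha\le2$, we have $B(\nu)=c_p\nu^\alpha+O(1)$. In the definition of $W$ we may thus replace $B(\nu)$ by $\nu^\alpha$. Then $W$ is invariant under dilations. It is also mapped into itself when one length is multiplied by an odd integer, since $n_e$ can be multiplied by the same integer. Combining the two, $W$ is invariant under multiplication of any coordinate by a quotient of odd integers. These maps form a dense subgroup of $(0,\infty)^F$, so $W$ has either zero or full measure. We show that $|W\cap Q|>0$, where $Q=[1,2]^F$.

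\smallskip
\emph{Step 2. The counting function.} Let $D\subset\ker\partial$ be a closed ball centred at $\xi^0$ and contained in $(0,\infty)^F$. For large $j$, put $N=2^j$, $\delta=N^{-\rho}$ and
\[
g_{e,j}(x,l)=\frac1{N\delta}\#\Big\{n\text{ admissible for }e:\Big|l-\frac n{Nx^{1/\alpha}}\Big|\le\delta\Big\},\qquad X_j(\ell)=\int_D\prod_{e\in F}g_{e,j}(\xi_e,\ell_e)\,d\xi .
\]
Then $\int_QX_j\gtrsim1$. If $X_j(\ell)>0$, there are $\xi\in D$ and an admissible $n$ with $n_e\asymp N$ and $(n_e/\ell_e)^\alpha=N^\alpha\xi_e+O(N^{\alpha-\rho})$. Since $\alpha\le\rho$, every $\ell\in Q$ with $X_j(\ell)>0$ for infinitely many $j$ belongs to $W$.

\smallskip
\emph{Step 3. Correlations on one edge.} Let $j'\ge j$ and $s=2^{j'-j}$, and let $x,x'$ lie in a compact subset of $(0,\infty)$. Counting the pairs of intervals that meet, we get
\[
\int_1^2g_{e,j}(x,l)g_{e,j'}(x',l)\,dl\lesssim h\big((x'/x)^{1/\alpha}\big),
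\]
where
\[
h(\zeta)=\frac1{sN^2\delta}\#\Big\{(n,n'):n\le CN,\ \Big|\frac{n'}n-s\zeta\Big|\le Cs\delta\Big\}.
\]
Write $n'/n=a/q$ in lowest terms, with $2^i\le q<2^{i+1}$ and $2^i\le CN$. Each fraction arises $O(N2^{-i})$ times. For fixed $i$, distinct fractions are $4^{-i-1}$-separated, so $O(1+\mu_i)$ of them occur, where $\mu_i=s\delta4^i$.

An index with $\mu_i\ge1$ contributes $O(2^i/N)$ to $h$, and these contributions sum to $O(1)$. An index with $\mu_i<1$ contributes only for $\zeta$ in a set $S_i$ made of $O(s4^i)$ intervals of length $O(\delta)$. Its contribution is at most a constant times
\[
\frac1{sN\delta2^i}=s^{-1/\rho}\mu_i^{1/\rho-1}2^{i(1-2/\rho)}\le s^{-1/\rho}\mu_i^{1/\rho-1}.
\]
Therefore
\begin{equation}\label{h}
h\lesssim1+s^{-1/\rho}\sum_{i:\,\mu_i<1}\mu_i^{1/\rho-1}\mathbf 1_{S_i},\qquad|S_i|\lesssim\mu_i,
\end{equation}
and the sum has $O(j)$ terms.

\smallskip
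\emph{Step 4. The second moment.} We have
\[
\int_QX_jX_{j'}\lesssim\int_D\int_D\prod_{e\in F}h\big((\xi_e'/\xi_e)^{1/\alpha}\big)\,d\xi'\,d\xi .
\]
Insert \eqref{h} and expand. In each resulting term, an edge $e$ receives either the constant, in which case we put $x_e=1$, or an index $i$, in which case we put $x_e=\mu_i$. Let $m$ be the number of edges of the second kind. For fixed $\xi$ and any spanning tree $T$, the indicator functions confine $\xi'$ to a set of measure $O(\prod_{e\notin T}x_e)$. With $T$ given by Lemma \ref{lem:greedy}-2, the term is at most a constant times
\[
s^{-m/\rho}\prod_{e\in F}x_e^{1/\rho}\prod_{e\in T}x_e^{-1}\le s^{-m/\rho}\Big(\frac{\min x_e}{\max x_e}\Big)^\sigma .
\]
If $m<k$, then $\max x_e=1$ and the bound is at most $\prod_ex_e^{\sigma/k}$. These terms sum to $O(1)$. The terms with $m=k$ sum to $O(js^{-r})$. Hence $\int_QX_jX_{j'}\lesssim1+j2^{j-j'}$.

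The function $X=\sum_{j=J}^{2J}X_j$ thus satisfies $\int_QX\gtrsim J$ and $\int_QX^2\lesssim J^2$. By the Cauchy--Schwarz inequality, $|\{X>0\}\cap Q|\gtrsim1$ for all large $J$. By Step 2, $|W\cap Q|>0$.\qed

\subsection{Proof of Proposition \ref{prop:khin}: the case $\rho>2$}

Let $Q=I^F$, where $I\subset(0,\infty)$ is any compact interval. Fix nonnegative $w,\chi\in C_c^\infty(0,\infty)$, with $w\ge1$ on $I$ and $\chi>0$ at the points $x^0_e=(\xi_e^0/c_p)^{1/\alpha}$. By Lemma \ref{lem:B},
\begin{equation}\label{BN}
B_N(x):=N^{-\alpha}B(Nx)=c_px^\alpha+O(N^{-2})\quad\text{in }C^m_{\rm loc}(0,\infty),\text{ for every }m.
\end{equation}
For $M\ge1$ and large $N$, put $\delta=MN^{-\alpha}$. For $\vartheta,\vartheta'\in\R$, define
\begin{align*}
I_{n,n'}(\vartheta,\vartheta')&=\int\chi\Big(\frac n{Nl}\Big)\chi\Big(\frac{n'}{Nl}\Big)w(l)\exp\Big(i\vartheta B_N\Big(\frac n{Nl}\Big)-i\vartheta'B_N\Big(\frac{n'}{Nl}\Big)\Big)dl,\\
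K(\vartheta,\vartheta')&=\langle\delta\vartheta\rangle^{-1}N^{-2}\sum_{n,n'\ge1}|I_{n,n'}(\vartheta,\vartheta')| .
\end{align*}
Only terms with $n,n'\asymp N$ are nonzero. The constants below do not depend on $M$ or $N$.

\begin{lemma}\label{lem:K}
With $\Theta=\langle(\vartheta,\vartheta')\rangle$, we have $K\lesssim\Theta^{-1}+K'$, where $\|K'\|_{L^\rho(\R^2)}\lesssim M^{-1/\rho}$.
\end{lemma}

\begin{proof}
Set $\Delta=\vartheta(n/n')^\alpha-\vartheta'$ and $R=1+\Theta N^{-2}$. By \eqref{BN}, the phase of $I_{n,n'}$ equals $c_p(n'/N)^\alpha\Delta\,l^{-\alpha}+O(\Theta N^{-2})$ in every $C^m$ norm. Integrating by parts when $|\Delta|/R$ is large, we get $|I_{n,n'}|\le C_m\langle\Delta/R\rangle^{-m}$ for every $m$. The change of variable $l\mapsto B_N(n'/(Nl))$ and Plancherel's theorem give $\|I_{n,n'}(\vartheta,\cdot)\|_{L^2(\R)}\lesssim1$ for each $\vartheta$.

For a reduced fraction $a/q$, let $J_{a/q}=\frac qN\sum_{g\ge1}|I_{ga,gq}|$. The sum has $O(N/q)$ nonzero terms, all with the same $\Delta$. So $J_{a/q}$ satisfies the same two estimates. Let $\mathcal F_i$ be the set of fractions that occur with $2^i\le q<2^{i+1}$. They are comparable to $1$ and $4^{-i-1}$-separated, and $2^i\lesssim N$. We have
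\[
K\le\langle\delta\vartheta\rangle^{-1}\sum_iK_i,\qquad K_i=\frac1{N2^i}\sum_{\mathcal F_i}J_{a/q}.
\]
We claim that, for each fixed $\gamma>0$,
\begin{equation}\label{Jsum}
\sum_{\mathcal F_i}J_{a/q}^\gamma\lesssim1+4^i/\Theta .
\end{equation}
This is clear for $\Theta\le2$, as $\#\mathcal F_i\lesssim4^i$. Let $\Theta>2$ and fix a small $c>0$. If $|\vartheta|\ge c\Theta$, the values of $\Delta$ are separated by a multiple of $\Theta4^{-i}$. If $|\vartheta|<c\Theta$, they all satisfy $|\Delta|\gtrsim\Theta$. In both cases the sum is $O(1+4^iR/\Theta)$. Since $4^iR/\Theta=4^i/\Theta+4^i/N^2$, the claim follows.

Where $\Theta\le4^i$, \eqref{Jsum} gives $K_i\lesssim2^i/(N\Theta)$. These contributions sum to $O(\Theta^{-1})$. Where $\Theta>4^i$, H\"older's inequality and \eqref{Jsum} with $\gamma=(\rho-2)/(\rho-1)$ give
\[
\Big(\sum_{\mathcal F_i}J_{a/q}\Big)^\rho\le\Big(\sum_{\mathcal F_i}J_{a/q}^2\Big)\Big(\sum_{\mathcal F_i}J_{a/q}^\gamma\Big)^{\rho-1}\lesssim\sum_{\mathcal F_i}J_{a/q}^2 .
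\]
Integrating first in $\vartheta'$ and then in $\vartheta$, and using $\alpha\le\rho$,
\[
\iint_{\Theta>4^i}\langle\delta\vartheta\rangle^{-\rho}K_i^\rho\lesssim(N2^i)^{-\rho}\,4^i\,\delta^{-1}\le2^{i(2-\rho)}M^{-1}.
\]
Since $\rho>2$, the $L^\rho$ norms of these parts sum to $O(M^{-1/\rho})$.
\end{proof}

We can now conclude. Fix a nonnegative $\psi\in C_c^\infty(\R^r)$, supported in the unit ball, with $\psi(0)>0$, and write $\psi(x)=\int\widehat\psi(\theta)e^{i\theta\cdot x}d\theta$. For $\eta>0$, let
\[
Y_\eta(\ell)=\frac1{\eta^rN^k}\sum_{n\text{ admissible}}\psi\Big(\frac1\eta\,\partial B_N\Big(\frac n{N\ell}\Big)\Big)\prod_{e\in F}\chi\Big(\frac{n_e}{N\ell_e}\Big)=\int_{\R^r}\widehat\psi(\eta\theta)\prod_{e\in F}\Sigma_e(\theta_e,\ell_e)\,d\theta,
\]
where $\Sigma_e(\vartheta,l)=N^{-1}\sum_n\chi(n/(Nl))e^{i\vartheta B_N(n/(Nl))}$, summed over the integers admissible for $e$. If $Y_\delta(\ell)>0$, then $|\partial B(n/\ell)|<M$ for some admissible $n$ with all $n_e\asymp N$.

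For fixed $\eta$, $Y_\eta$ is a Riemann sum. As $N\to\infty$, it converges uniformly on $Q$ to a positive constant times
\[
\Big(\prod_e\ell_e\Big)\,\eta^{-r}\int_{\R^F}\psi\big(\eta^{-1}\partial(c_px^\alpha)\big)\prod_e\chi(x_e)\,dx .
\]
The map $x\mapsto\partial(c_px^\alpha)$ is a submersion that vanishes at $x^0$. Hence there is $c_0>0$ such that, for each small $\eta$, we have $Y_\eta\ge c_0$ on $Q$ when $N$ is large.

Take $N$ large enough that also $\delta\le\eta$. Then
\[
|\widehat\psi(\delta\theta)-\widehat\psi(\eta\theta)|\lesssim\min\{1,\eta|\theta|\}\prod_{e\in F}\langle\delta\theta_e\rangle^{-1}.
\]
Expand $|Y_\delta-Y_\eta|^2$ and integrate against $\prod_ew(\ell_e)$. This gives
\[
\int_Q|Y_\delta-Y_\eta|^2\lesssim\iint\min\{1,\eta|\theta|\}\prod_{e\in F}K(\theta_e,\theta_e')\,d\theta\,d\theta'.
\]
Since $\rho>2$, Lemma \ref{lem:K} gives $\|K\|_{L^\rho}\lesssim1$. By Lemma \ref{lem:holder}, the region $|\theta|\le\eta^{-1/2}$ contributes $O(\eta^{1/2})$. In the remaining region, $|\theta_e|\gtrsim\eta^{-1/2}$ for some $e$. The $L^\rho$ norm of $K$ over $\{|\vartheta|\gtrsim\eta^{-1/2}\}$ is $O(\eta^{1/2-1/\rho}+M^{-1/\rho})$, and Lemma \ref{lem:holder} applies again. By Chebyshev's inequality, for all large $N$,
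\[
|\{\ell\in Q:Y_\delta(\ell)=0\}|\lesssim\eta^{1/2-1/\rho}+M^{-1/\rho}.
\]
A point of $Q\setminus W$ belongs to this set for all large $N$. By Fatou's lemma, $|Q\setminus W|$ obeys the same bound. Letting $\eta\to0$ and $M\to\infty$ gives $|Q\setminus W|=0$.\qed

\section{A priori bounds}\label{sec:bounds}

In this section, $Q\subset(0,\infty)^\K$ is an arbitrary compact cube.

\subsection{Trees and multi-knot graphs}

\begin{proof}[Proof of Theorem \ref{thm:main}, item 1]
Root the tree at its terminal vertex if it has one, and otherwise at the end at infinity of a half-line. Each $v\in\V$ has one edge leading to the root and at least two others. Suppose that $\beta_e$ is bounded, uniformly over all bound-states, on the latter edges. By \eqref{energy}, $y(u(v))$ and the derivatives at $v$ along them are bounded. The Kirchhoff condition and \eqref{energy} then bound $\beta_e$ on the edge leading to the root. All branches end in half-lines, where $\beta_e=0$, so induction bounds every $\beta_e$.
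\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
In view of the items of Theorem \ref{thm:main} proved so far, it remains to show that $|\U_p\cap Q|=0$ when $\alpha>\rho$. In this case there are no loops.

Let $u$ be a bound-state for some $\ell\in Q$. Let $F=\{e:\beta_e\ge M\}$, where $M$ is a large constant depending on $Q$. Every $v\in\V$ carries a half-line, so $|u(v)|\le z_0$, and \eqref{energy} gives $|u_e'(v)|=\beta_e+O(1)$ for $e\prec v$. At a terminal vertex, the corresponding term in \eqref{length} is $\pm\tau(\beta_e)$. Thus \eqref{tsmall} and \eqref{length} give, for $e\in F$,
\[
\ell_e=n_e\tau(\beta_e)+O(1/\beta_e)
\]
with a positive integer $n_e$, which is odd if $e$ is a pendant. By Lemma \ref{lem:B}, $n_e/\ell_e\ge\nu_0$ and $B(n_e/\ell_e)=\beta_e+O(1)$. The Kirchhoff conditions become
\begin{equation}\label{necessary}
\Big|\sum_{e\in F,\ e\prec v}\pm B(n_e/\ell_e)\Big|\le C\qquad\text{for all }v\in\V,
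\end{equation}
with $C$ independent of $u$ and of $\ell\in Q$.

Fix $F\neq\emptyset$, $n$ and the signs. We estimate the measure of the set of $\ell\in Q$ satisfying \eqref{necessary}. Let $T\subset F$ be the forest given by Lemma \ref{lem:greedy}-1 for $x=n$. Root each component of $T$, at $*$ if it contains $*$. Fix the lengths outside $T$ and proceed from the leaves to the roots. At a vertex $v$ other than a root, \eqref{necessary} confines the length of the edge $e$ leading to the root to an interval of size $O(n_e^{-\alpha})$. By Fubini's theorem, the measure is at most a constant times
\[
\prod_{e\in T}n_e^{-\alpha}\le\prod_{e\in F}n_e^{-\alpha/\rho}.
\]
This is summable over $n\in\mathbb N^F$, because $\alpha>\rho$. A point of $\U_p\cap Q$ satisfies \eqref{necessary} for infinitely many $n$, so the Borel--Cantelli lemma ends the proof.
\end{proof}

\begin{remark}\label{rmk:exc}
Consider a single-knot graph whose bounded edges are two pendants of lengths $l$ and $2l$. For odd $n_1,n_2$, we have $|n_1/l-n_2/(2l)|\ge1/(2l)$. Since $B'\to\infty$, \eqref{necessary} has finitely many solutions. The bound-states of this graph thus form a bounded set for every $p>2$.
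\end{remark}

\subsection{General graphs and $p$ close to $2$}

At a vertex without half-lines, $u$ may be large and \eqref{necessary} fails. We replace it by a dimension count. In this subsection $\G$ has no loops, and the terminal vertices are not identified. We use three standard facts on semialgebraic sets.
\begin{itemize}
\item A semialgebraic map with finite fibres preserves dimension \cite{BCR}.
\item If $f\ge0$ is continuous and semialgebraic on a compact semialgebraic set, and has a zero there, then $\operatorname{dist}(x,f^{-1}(0))\le Cf(x)^\kappa$ on that set for some $C$ and some $\kappa\in(0,1]$ (\L ojasiewicz's inequality, \cite{BCR}).
\item A bounded semialgebraic set of dimension at most $d$ is covered by $O(\epsilon^{-d})$ balls of radius $\epsilon\in(0,1)$ \cite{YC}.
\end{itemize}

Let $\emptyset\ne F\subset\K$. A vertex of $F$ is \emph{inner} if all edges of $\G$ incident to it belong to $F$, and \emph{outer} otherwise. Every component of $F$ has an outer vertex. Let $\C_F$ be the set of points $x=(\beta_e,y_v,b_{e,v})$, indexed by the edges $e$ and vertices $v$ of $F$ and the pairs $e\prec v$, such that $\beta_e,y_v\ge0$ and
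\begin{equation}\label{cone}
b_{e,v}^2+y_v^2=\beta_e^2,\qquad\sum_{e\in F,\ e\prec v}b_{e,v}=0,\qquad y_v=0\ \text{ if $v$ is outer}.
\end{equation}
Let $\C_F^+$ be the subset where all $\beta_e>0$. These sets do not depend on $p$.

\begin{lemma}\label{lem:dim}
We have $\dim\C_F^+\le|F|-1$.
\end{lemma}

\begin{proof}
Since $\C_F^+$ is a product over the components of $F$, we may assume that $F$ is connected. Fix a spanning tree $T$. For a vertex $v$, define
\[
\pi_v(x)=\big((y_w)_{w\ne v},(\beta_e)_{e\notin T}\big)\in\R^{|F|}.
\]
Root $T$ at $v$ and use \eqref{cone} from the leaves upwards. At a vertex $w\ne v$, the $\beta_e$ already known determine the corresponding $b_{e,w}$ up to sign. The sum condition then gives $b_{e,w}$, and hence $\beta_e$, on the edge leading to $v$. So $\pi_v(x)$ determines all the $\beta_e$ up to finitely many choices. Together with $y_v$, it determines $x$ up to finitely many choices.

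Let $v_0$ be an outer vertex and let $v_1\ne v_0$ be a leaf of $T$. Since $y_{v_0}=0$, the map $\pi_{v_0}$ has finite fibres. If $v_1$ is outer, its image lies in the hyperplane $\{y_{v_1}=0\}$, and we are done.

Suppose that $v_1$ is inner. Consider the subset of $\C_F^+$ where two edges at $v_1$, both outside $T$, have the same $\beta_e$. It is mapped by $\pi_{v_0}$ into finitely many hyperplanes, so it has dimension at most $|F|-1$. On its complement, some value occurs exactly once among the $\beta_e$ with $e\prec v_1$. This is because the degree of $v_1$ is not two and only one of its edges lies in $T$. For any choice of signs, the equation
\[
\sum_{e\prec v_1}\pm\sqrt{\beta_e^2-y^2}=0
\]
then has finitely many solutions $y\in[0,\min_{e\prec v_1}\beta_e]$. Otherwise it would hold on an interval, by semialgebraicity, and then near $y=0$, by analyticity. Its Taylor coefficients would give $\sum\pm\beta_e^{1-2j}=0$ for all $j\ge0$, which is impossible when some value occurs only once. Hence $\pi_{v_1}$ has finite fibres on the complement. Its image lies in $\{y_{v_0}=0\}$, and the lemma follows.
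\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, item 3(c)]
For each $F$, apply \L ojasiewicz's inequality to the sum of the absolute errors in \eqref{cone}, on the set $\{\beta_e,y_v\ge0,\ |x|_\infty\le2\}$. Let $\kappa$ be an exponent valid for all $F$, and put $m=|\K|$ and $\lambda=(m+1)/\kappa$. These numbers do not depend on $p$.

For a large power of two $\Lambda$, let $E_\Lambda$ be the set of $\ell\in Q$ admitting a bound-state $u$ with $\Lambda/2<\max_e\beta_e\le\Lambda$. We estimate its outer measure.

\smallskip
\emph{Step 1. Separation of scales.} The intervals $(\Lambda^{1-\lambda\sigma},\Lambda^{1-\sigma})$, for $\sigma\in\{\lambda^{-1},\dots,\lambda^{-m-1}\}$, are disjoint. One of them contains no $\beta_e$. Fix such a $\sigma$, and let $F=\{e:\beta_e\ge\Lambda^{1-\sigma}\}$ and $k=|F|\ge1$. All other edges have $\beta_e\le\Lambda^{1-\lambda\sigma}$, and $\Lambda^{1-\lambda\sigma}\ge1$. By \eqref{energy} and the Kirchhoff conditions, the point
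\[
x=\Lambda^{-1}\big(\beta_e,\ y(u(v)),\ u_e'(v)\big),
\]
with outgoing derivatives, satisfies \eqref{cone} up to errors $O(\Lambda^{-\lambda\sigma})$. It therefore lies within $O(\epsilon)$ of $\C_F$, where $\epsilon=\Lambda^{-(m+1)\sigma}$. Its $\beta$-coordinates are at least $\Lambda^{-\sigma}$, which is much larger than $\epsilon$, so it lies within $O(\epsilon)$ of a bounded part of $\C_F^+$. By Lemma \ref{lem:dim}, $x$ belongs to one of $O(\epsilon^{1-k})$ balls of radius $O(\epsilon)$, chosen independently of $u$ and $\ell$.

\smallskip
\emph{Step 2. The lengths as functions of $x$.} Let $Z:[0,\infty)\to[z_0,\infty)$ be defined by $G(Z(y))=y^2$. It is smooth, with $Z'(y)=O(y^{2/p-1})$ and $Z''(y)=O(y^{2/p-2})$ at infinity. Hence $Z'$ and $yZ''$ are bounded, and
\[
\Psi(\omega,\beta)=\int_0^\omega Z'(\beta\sin\vartheta)\,d\vartheta,\qquad0\le\omega\le\pi/2,
\]
is a Lipschitz function of $(\omega,\log\beta)$. For $e\in F$ and $v$ an endpoint of $e$, let $\omega_{e,v}$ be the polar angle of $(|u_e'(v)|,y(u(v)))$, so that $y(u(v))=\beta_e\sin\omega_{e,v}$. The substitution $s=Z(\beta_e\sin\vartheta)$ and \eqref{tsmall} give $|t(u(v),\beta_e)|=\Psi(\omega_{e,v},\beta_e)+O(1/\beta_e)$. For $e=vw\in F$, formula \eqref{length} becomes
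\begin{equation}\label{length2}
\ell_e=n_e\tau(\beta_e)\pm\Psi(\omega_{e,v},\beta_e)\pm\Psi(\omega_{e,w},\beta_e)+O(1/\beta_e),
\end{equation}
with $n_e\tau(\beta_e)=O(1)$. In particular, $n_e=O(\Lambda^{1/\alpha})$.

\smallskip
\emph{Step 3. Conclusion.} Fix $\sigma$, $F$, one of the balls, the integers $n_e$ and the signs. Among the corresponding bound-states, $\log\beta_e$ and $\omega_{e,v}$ vary by $O(\epsilon\Lambda^\sigma)$. Also $1/\beta_e\le\Lambda^{\sigma-1}\le\epsilon\Lambda^\sigma$, since $(m+1)\sigma\le1$. By \eqref{length2} and Lemma \ref{lem:B}, $(\ell_e)_{e\in F}$ lies in a cube of side $O(\epsilon\Lambda^\sigma)$. Summing over all choices,
\[
|E_\Lambda|\lesssim\max_{\sigma,\ k\le m}\Lambda^{m/\alpha}\epsilon^{1-k}(\epsilon\Lambda^\sigma)^k\le\Lambda^{m/\alpha-\lambda^{-m-1}}.
\]
For $p$ close to $2$, we have $\alpha>m\lambda^{m+1}$, and this bound is summable over the powers of two. Each point of $\U_p\cap Q$ lies in infinitely many $E_\Lambda$. Hence $|\U_p\cap Q|=0$.
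\end{proof}

\subsection{Finiteness on single-knot graphs}

\begin{proof}[Proof of Corollary \ref{cor:single}]
If $L\ge1$, then $\rho=\infty$, and if $L=0$, then $\rho=P$. By Theorem \ref{thm:sharp}, it suffices to show that, for $L=0$ and almost every $\ell$, every bounded set of bound-states is finite.

For $a\in\R^P$, let $(z_i,b_i)$ be the value and derivative at $x=\ell_i$ of the solution with initial data $(a_i,0)$. Let $H$ be the number of half-lines. A bound-state with values $a$ at the terminal vertices satisfies
\begin{equation}\label{shoot}
z_1=\dots=z_P,\qquad\Big(z_1,\sum_ib_i\Big)\in\Gamma:=\bigcup_{\theta=0}^H\{(z,b):b^2=-\theta^2G(z)\},
\end{equation}
and each $a$ corresponds to at most $2^H$ bound-states. The set $\Gamma$ is a finite union of closed sets, each contained in an embedded $C^1$ curve. It is thus enough to prove that, for each such curve $\gamma$ and almost every $\ell$, the solutions $a$ of \eqref{shoot}, with $\gamma$ in place of $\Gamma$, are isolated. We may assume that $\cos(\sqrt{p-2}\,\ell_i)\ne0$ for all $i$.

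If $a_i\notin\{0,\pm1\}$, then $G'(a_i)\ne0$, and $(a_i,\ell_i)\mapsto(z_i,b_i)$ is a local diffeomorphism. If $a_i\in\{0,\pm1\}$, then $\partial z_i/\partial a_i$ equals $\cosh\ell_i$ or $\cos(\sqrt{p-2}\,\ell_i)$, and is nonzero. Hence
\[
(a,\ell)\mapsto\Big(z_1,\dots,z_P,\sum_ib_i\Big)
\]
is a submersion wherever some $a_i\notin\{0,\pm1\}$. There, the solutions $(a,\ell)$ form a $C^1$ manifold of dimension $P$. Sard's theorem, applied to its projection onto $\ell\in\R^P$, shows that these solutions are isolated for almost every $\ell$.

The only other candidates are $a=0$ and $a=\pm(1,\dots,1)$. Near them, the conditions $z_1=\dots=z_P$ define a $C^1$ curve parametrized by $z_1$. Its image under $(z_1,\sum_ib_i)$ has slope $\sum_i\tanh\ell_i$ at $a=0$, and slope $-\sqrt{p-2}\sum_i\tan(\sqrt{p-2}\,\ell_i)$ at the other two points. For almost every $\ell$, these slopes differ from that of $\gamma$. So these solutions are isolated as well.
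\end{proof}

\end{document}
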